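\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oV}{{\mathbb V}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\mD}{{\mathscr D}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Failure of microcausality for star products\\[1mm]
in every local quantum field theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine where Moyal star products of quantum observables fail to
commute. For space-space noncommutativity, we treat star polynomials in
smooth local observables $A$, $B$ of an arbitrary Haag-Kastler theory,
with or without interaction. Unless both polynomials are linear, the
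support of their commutator is exactly that of $[A(x),B]$ extended along
all noncommutative directions. On a noncommutative plane where it is not
identically zero, the commutator has at most one zero, and its norm does
not decrease exponentially along any ray. Decrease like
$\exp(-c|x|^\beta)$ is possible for every $\beta<1$. For normal ordered
star polynomials of a pointlike free field, we find the support for every
matrix $\theta$, in every dimension, and on every nonzero vector of the
natural domain. It is the light wedge if the range of $\theta$ is
spacelike, and the whole spacetime otherwise.
\end{abstract}

\section{\large Introduction}

Field theories on a spacetime whose coordinates obey
$[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}$ are built from the Moyal product
\begin{equation}
e^{ik\cdot x}\star e^{ip\cdot x}=e^{-ik\cdot\Theta p}\,e^{i(k+p)\cdot x},
\qquad (\Theta p)^\mu=\tfrac12\theta^{\mu\nu}p_\nu,
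\label{moyal}
\end{equation}
where $\theta\ne0$ is a real antisymmetric $d\times d$ matrix
(see~\cite{Sz} for a review). This product is nonlocal along the subspace
$E=\Theta\oR^d$. If $E$ is spacelike, one speaks of space-space
noncommutativity, and the cone $\bar\oV=\{\xi\colon\xi^2\ge0\}$ is expected
to give way to the light wedge $\bar\oV+E$. The expectation comes from
symmetry~\cite{AV} and from perturbation theory~\cite{CFI}. The calculation
in~\cite{CFI} also indicates that no open region of commutativity survives
when $\theta$ is lightlike.

It is easy to see that star products commute outside the light wedge. The
difficulty is to show that they do not commute inside it, because the
contributions of different orderings of the factors may cancel. The usual
test case is the star square ${:}\phi\star\phi{:}$ of a free field.
Chaichian, Nishijima and Tureanu~\cite{CNT} found that an equal-time matrix
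element of its commutator does vanish for $\theta^{0\nu}=0$.
Greenberg~\cite{G} obtained a nonzero result after inserting a time
derivative. Soloviev~\cite{S08} proved, for $d=4$ and space-space
noncommutativity, that each spacelike point inside the light wedge belongs
to the support of a matrix element between the vacuum and a two-particle
state adapted to that point. He also derived a Gaussian upper bound for
suitably smeared matrix elements, see also~\cite{S10}.

For higher star powers of a free field, Chaichian, Nishijima, Salminen and
Tureanu~\cite{CNST} gave a formal argument that the light wedge is
necessary, and that no causality condition remains if time is
noncommutative. They regard products of fields at different points as
independent and require each term of the commutator to vanish separately.
Model-independent locality theorems are known for a different construction,
in which the field operators themselves are deformed~\cite{GL,BLS,S14}.
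They assert the vanishing or decrease of commutators between fields with
opposite values of $\theta$.

Here we prove the failure of microcausality without reference to any model
and without perturbation theory. In Sec.~2, we define star powers of local
observables. In Sec.~3, we find the exact support of their commutators for
space-space noncommutativity and show that exponential decrease is
impossible. The idea that distant factors are independent is that
of~\cite{CNST}. We implement it with product states~\cite{Roos} and exclude
cancellations by an analyticity argument. Section~4 shows that the
exponential threshold is sharp. In Sec.~5, we return to the pointlike free
field and extend Theorem~1 of~\cite{S08} to all star polynomials, all
matrices $\theta$, all dimensions, and all nonzero vectors of the domain.
Section~6 discusses the scope of the results. Two elementary lemmas are
proved in the appendix.

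\section{\large Star powers of local observables}

In Secs.~2--4, the subspace $E$ is spacelike. We use a Lorentz frame in
which $\theta^{0\nu}=0$ and write $|\cdot|$ for the Euclidean norm. The
Minkowski product is definite on $E$, and $\Theta$ is invertible on $E$
because $\ker\Theta=E^\perp$.

We make the standard assumptions about the vacuum sector of a local
theory~\cite{Haag}. Von Neumann algebras $\fA(\cU)$ are assigned to bounded
open sets $\cU\subset\oR^d$. They increase with $\cU$, commute for spacelike
separated regions, and are covariant under a continuous unitary
representation $U(x)$ of translations satisfying the spectral condition.
The vacuum $\Omega$ is the only invariant vector up to a factor. It is
cyclic, and hence separating, for each $\fA(\cU)$ with $\cU\ne\emptyset$.
Elements of these algebras are called local. We put $A(x)=U(x)AU(-x)$ and
call $A$ smooth if $A(x)$ is infinitely differentiable in norm. Averaging
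any local operator with a function in $C_c^\infty(\oR^d)$ gives a smooth
local operator.

Two known consequences of the assumptions will be used. First, an operator
commuting with all local operators is a scalar~\cite{Haag}. Second, if
$\cU_1$, $\cU_2$ have spacelike separated closures, then $X_1X_2\ne0$ for all
nonzero $X_s\in\fA(\cU_s)$ \cite{B,Sch}. By Roos' theorem~\cite{Roos}, any
two states on commuting unital $C^*$-algebras with this property extend to a
product state. By induction, if the sets $\cU+z_1,\dots,\cU+z_M$ have
pairwise spacelike separated closures and $\omega$ is a state, then there is
a state $\varphi$ on the bounded operators, not necessarily normal, such that
\begin{equation}
\varphi\bigl(X_1(z_1)\cdots X_M(z_M)\bigr)=\omega(X_1)\cdots\omega(X_M),
\qquad X_s\in\fA(\cU).
\label{product}
\end{equation}

We next recall the oscillatory integrals that define star products. Let $X$
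be a finite-dimensional real space with a definite scalar product, and let
$\sigma(k)=\frac12k\cdot Sk$ with $S$ symmetric. On $L=SX$, the form
$q(u)=\frac12u\cdot S^{-1}u$ is nondegenerate. Take a lattice $\Gamma$ in
$L$ and a function $\chi\in C_c^\infty(L)$ whose translates by $\Gamma$ sum
to $1$. If $F$ is a smooth function on $X$ with values in a Banach space,
bounded together with each derivative, we set
\begin{multline}
I_\sigma(F)=\lim_{\varepsilon\to+0}c\int_Le^{iq(u)-\varepsilon|u|^2}F(u)\,du\\
=c\sum_{\lambda\in\Gamma}e^{iq(\lambda)}
\int_Le^{iu\cdot S^{-1}\lambda}\,\chi(u)e^{iq(u)}F(\lambda+u)\,du,
\label{osc}
\end{multline}
where $c$ is fixed by $I_\sigma(1)=1$. Integration by parts bounds the
general term by
$c_K(1+|\lambda|)^{-K}\max_{|\kappa|\le K}\sup\|\partial^\kappa F\|$ for
every $K$. This proves that the limit exists and equals the sum. It also
shows that $I_\sigma$ commutes with bounded linear maps and with
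superpositions of plane waves having rapidly decreasing weights. Completing
the square gives
\begin{equation}
I_\sigma(e^{ik\cdot u})=e^{-i\sigma(k)}.
\label{wave}
\end{equation}
In accordance with \eqref{moyal} and \eqref{wave}, the star powers of a
smooth operator are
\begin{equation}
A^{\star n}(x)=I_{\sigma_n}\bigl(A(x+u_1)\cdots A(x+u_n)\bigr),\qquad
\sigma_n(k)=\sum_{r<s}k_r\cdot\Theta k_s,
\label{power}
\end{equation}
with $X=E^n$. This is the Moyal product of operator-valued functions in the
sense of Rieffel~\cite{R}. For a polynomial $P(t)=\sum c_nt^n$, we write
$P_\star(A)=\sum c_nA^{\star n}$.

We shall call a {\it chirp} any function $e^{ibt^2}f(t)$ on $\oR$, where $b$
is real and $f$ is the Fourier transform of a complex measure of compact
support.

\medskip

{\bf Lemma 1.} {\it Let $W$ be a subspace of $X$. Let $F$ be a smooth scalar
function that is invariant under translations in $W$ and has compact support
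modulo $W$. For $y,v\in X$, the function
$t\mapsto I_\sigma\bigl(F(u+y-tv)\bigr)$ is a chirp if $v\in SW^\perp+W$, and
it has compact support otherwise.}

\medskip

{\it Proof.} Suppose first that $W=0$. The function is then an ordinary
integral over $L$. If $v\notin L$, the plane $L+y-tv$ misses $\supp F$ for
large $|t|$. If $v\in L$, the substitution $u\to u+tv$ gives the chirp
$$
c\,e^{it^2q(v)}\int_Le^{itu\cdot S^{-1}v}e^{iq(u)}F(u+y)\,du.
$$
In general, $F$ is a superposition of plane waves with $k\in W^\perp$. By
\eqref{wave}, we may replace $X$ by $W^\perp$, the vectors $y,v$ by their
orthogonal projections on $W^\perp$, and $\sigma$ by its restriction. Then
$L$ is replaced by the projection of $SW^\perp$, and the first case applies.
Lemma~1 is proved.

\section{\large Violations of microcausality in an arbitrary theory}

Let $A$ and $B$ be smooth local operators. Let $P$ and $Q$ be polynomials of
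degrees $n,n'\ge1$ with $n+n'\ge3$. We study the commutator
$$
T(x)=[P_\star(A)(x),\,Q_\star(B)(0)].
$$

{\bf Theorem 1.} {\it Let $E$ be spacelike and let $\Pi=x_0+E$, where
$x_0\in\oR^d$. If $[A(x),B]$ vanishes identically on $\Pi$, then so does
$T(x)$. Otherwise $T$ has at most one zero on $\Pi$, and
\begin{equation}
\limsup_{t\to+\infty}\frac1t\log\|T(x+te)\|=0
\quad\text{for all }x\in\Pi,\ e\in E\setminus\{0\}.
\label{noexp}
\end{equation}
In particular,}
\begin{equation}
\supp T=\supp\,[A(\cdot),B]+E.
\label{support}
\end{equation}

{\it Proof.} The first assertion follows from \eqref{power}, because every
factor of one integrand then commutes with every factor of the other. The
right-hand side of \eqref{support} is closed, since $\supp[A(\cdot),B]$ lies
within a bounded distance of $\bar\oV$ and $\bar\oV\cap E=\{0\}$. Thus
\eqref{support} follows from the other assertions.

Replacing $A$ by $A(x_0)$, we assume that $\Pi=E$ and that $[A(w),B]\ne0$ for
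some $w\in E$. Then neither $A$ nor $B$ is a scalar. We also take $P$ and $Q$
to be monic. We shall construct a nonempty compact set $\bar Z\subset E$ such
that, for any $x,e\in E$ and $\varepsilon>0$, including $e=0$,
\begin{equation}
\|T(x+te)\|=O(e^{-\varepsilon t})\ \text{ as }t\to+\infty
\quad\Longrightarrow\quad 2x-\bar Z\subset\bar Z.
\label{claim}
\end{equation}
This suffices. If the inclusion held for two different points $x$ and $x'$,
the translation by $2(x'-x)$ would map $\bar Z$ into itself, which is
impossible. Taking $e=0$, we see that $T$ has at most one zero. If $e\ne0$,
the premise for $x$ implies the premise for $x+e$, so it never holds. Since
$T$ is bounded, this gives \eqref{noexp}.

\smallskip

{\it Step 1. Reduction to scalar functions.} Put $N=n+n'-2\ge1$. In case~I,
some commutator $[A(w),B]$ with $w\in E$ is not a scalar, and we put $M=N+1$.
In case~II, all of them are scalars, and we put $M=N$. Given a local operator
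$C$ and a vector state $\omega$, define for $u,v\in E$
\begin{gather*}
a(u)=\omega([A(u),C]),\qquad b(u)=\omega([B(u),C]),\\
g(u,v)=\begin{cases}\omega\bigl([[A(u),B(v)],C]\bigr)&\text{in case I},\\
\omega\bigl([A(u),B(v)]\bigr)&\text{in case II}.\end{cases}
\end{gather*}
We choose $C$ and $\omega$ so that none of $a,b,g$ is identically zero. To
see that this is possible, note that the local operators commuting with a
given nonscalar operator form a proper subspace, and take $C$ outside the two
or three subspaces in question. A nonzero bounded operator has nonzero
expectation on an open dense set of vectors, so a suitable $\omega$ also
exists. By locality, $a,b\in C_c^\infty(E)$. In case~I we have
$g\in C_c^\infty(E^2)$, and in case~II $g$ is a $C_c^\infty$ function of
$u-v$. Let $\bar Z$ be the closure of the nonempty bounded set
$$
Z=\{u-v\colon g(u,v)\ne0\}.
$$

By a {\it factor} we mean any of the operators $A(u)$, $B(v)$, $[A(u),B(v)]$
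with $u,v\in E$. Choose a ball $\cU_0$ in which $A,B,C$ are localized, and
$R$ such that $\cU_0+w$ is spacelike to $\cU_0$ for $w\in E$, $|w|>R$. Put
$\cU=\cU_0+\{w\in E\colon|w|\le2R\}$ and $\delta_zY=[Y,C(z)]$ for $z\in E$. A
factor $Y$ either commutes with $C(z)$ or lies in $\fA(\cU+z)$. In both cases
$\delta_zY\in\fA(\cU+z)$.

Call $z\in E^M$ {\it separated} if the sets $\cU+z_s$ have pairwise spacelike
separated closures. Then $\delta_{z_s}\delta_{z_{s'}}Y=0$ for every factor $Y$
and $s\ne s'$. Hence, when $\delta_{z_1}\cdots\delta_{z_M}$ is applied to a
product of factors by the Leibniz rule, only those terms survive in which the
derivations act on $M$ different nonscalar factors.

The commutator $[A(u_1)\cdots A(u_n),B(u_{n+1})\cdots B(u_{n+n'})]$ is a sum
over $i\le n<j$ of products of $[A(u_i),B(u_j)]$ and the $N$ remaining
factors, in some order. Each product has $M$ nonscalar factors at most. The
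lower powers in $P$ and $Q$ give fewer than $M$ and therefore drop out.

We label the surviving terms by $\alpha=(i,j,\pi)$, where $\pi$ records which
derivation acts on which factor. Thus $\pi$ is a map on $\{1,\dots,n+n'\}$
with $\pi(i)=\pi(j)$ and no other coincidences. In case~I its range is
$\{1,\dots,M\}$. In case~II its range is $\{0,\dots,M\}$ and $\pi(i)=0$, and
we agree that the zeroth component of an element of $E^M$ is zero.

Let $X=E^{n+n'}$ and $\sigma=\sigma_n\oplus\sigma_{n'}$. Define vectors of $X$
by $(z^\pi)_r=z_{\pi(r)}$ and $\iota x=(x,\dots,x,0,\dots,0)$, with $n$
entries equal to $x$. Put $a_r=a$ for $r\le n$ and $a_r=b$ for $r>n$. For all
$x\in E$ and $z\in E^M$, set
$$
G_\alpha(x,z)=I_\sigma\bigl(F_\alpha(u+\iota x-z^\pi)\bigr),\qquad
F_\alpha(u)=g(u_i,u_j)\prod_{r\ne i,j}a_r(u_r).
$$
For separated $z$, the state \eqref{product} takes the value
$\sum_\alpha G_\alpha(x,z)$ on $\delta_{z_1}\cdots\delta_{z_M}T(x)$. Therefore
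\begin{equation}
\Bigl|\sum_\alpha G_\alpha(x,z)\Bigr|\le(2\|C\|)^M\,\|T(x)\|
\qquad\text{for separated }z.
\label{bound}
\end{equation}

{\it Step 2. Removal of the separation condition.} From now on we assume the
premise of \eqref{claim}. Lemma~1 applies to $F_\alpha$, with $W_\alpha=0$ in
case~I and
$$
W_\alpha=\{u\in X\colon u_i=u_j,\ u_r=0\text{ for }r\ne i,j\}
$$
in case~II. By Lemma~2 of the appendix, there are indices $i\le n<j$ and a
vector $k\in X$ with $k_i+k_j=0$ such that the components of $y=Sk+\iota e$
satisfy $y_i=y_j$ and have no other coincidences. Take any label with these
$i,j$, and define $\zeta\in E^M$ by $\zeta_{\pi(r)}=y_r$ whenever
$\pi(r)\ne0$. The components of $\zeta$ are distinct. For this label,
$k\in W_\alpha^\perp$ and $\zeta^\pi-y\in W_\alpha$. Hence the set of labels
$$
J=\{\alpha\colon\zeta^\pi-\iota e\in SW_\alpha^\perp+W_\alpha\}
$$
is nonempty.

Fix an arbitrary $z\in E^M$. By Lemma~1, $G_\alpha(x+te,z+t\zeta)$ is a chirp
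in $t$ if $\alpha\in J$, and it vanishes for large $t$ if $\alpha\notin J$.
The point $z+t\zeta$ is separated for large $t$. By \eqref{bound}, the sum of
the chirps is $O(e^{-\varepsilon t})$. Lemma~3 of the appendix shows that
this sum is identically zero. Setting $t=0$, we obtain
\begin{equation}
\sum_{\alpha\in J}G_\alpha(x,z)=0\qquad\text{for all }z\in E^M.
\label{allz}
\end{equation}

{\it Step 3. Passage to momentum space.} Write
$a_r(u)=\int_E\hat a_r(k)e^{ik\cdot u}dk$. In case~I write
$g(u,v)=\int_E\gamma(u-v,k)e^{ik\cdot v}dk$. The functions $\hat a_r$ and
$\gamma(w,\cdot)$ are entire and rapidly decreasing on $E$. In case~II the
second argument of $\gamma$ takes only the value $0$, and
$\gamma(u-v,0)=g(u,v)$. In both cases, $Z$ is the set of those $w$ for which
$\gamma(w,\cdot)$ is not identically zero.

Expanding $\gamma$ also in its first argument, we represent $F_\alpha$ as a
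superposition of plane waves with momenta
$$
k_i=k',\qquad k_j=p_{\pi(j)}-k',\qquad k_r=p_{\pi(r)}\quad(r\ne i,j),
$$
where $k'\in E$ and $p\in E^M$. The indices $i$ and $j$ belong to different
summands of $\sigma$, so $\sigma(k)$ is affine in $k'$:
$$
\sigma(k)=\sigma_\alpha(p)+k'\cdot\ell_\alpha(p),\qquad
\ell_\alpha(p)=\Theta\sum_{r\ne i,j}\epsilon_r\,p_{\pi(r)}.
$$
Here $\epsilon_r=\sgn(r-i)$ for $r\le n$ and $\epsilon_r=-\sgn(r-j)$ for
$r>n$. The quadratic form $\sigma_\alpha$ vanishes if $p_1=\dots=p_M$, by the
antisymmetry of $\Theta$. Using \eqref{wave} and integrating over $k'$, we find
\begin{gather*}
G_\alpha(x,z)=\int_{E^M}e^{-ip\cdot z}\,h_\alpha(p)\,
\gamma\bigl(x-\ell_\alpha(p),p_{\pi(j)}\bigr)\,dp,\\
h_\alpha(p)=e^{-i\sigma_\alpha(p)}\prod_{r\le n,\ r\ne i}e^{ix\cdot p_{\pi(r)}}
\prod_{r\ne i,j}\hat a_r(p_{\pi(r)}).
\end{gather*}
On the diagonal $p_1=\dots=p_M$, all the entire functions $h_\alpha$ are equal to
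$$
e^{i(n-1)x\cdot p_1}\,\hat a(p_1)^{n-1}\,\hat b(p_1)^{n'-1}.
$$
Consequently, {\it no nonempty sum of the $h_\alpha$ is identically zero.}
Equation~\eqref{allz} becomes
\begin{equation}
\sum_{\alpha\in J}h_\alpha(p)\,\gamma\bigl(x-\ell_\alpha(p),p_{\pi(j)}\bigr)=0
\qquad\text{for all }p\in E^M.
\label{allp}
\end{equation}

{\it Step 4. The reflection symmetry.} Fix a label in $J$ and denote its map
$\ell_\alpha$ by $\ell$ and its index $\pi(j)$ by $s$. Every $\ell_\alpha$ is
$\Theta$ applied to a nontrivial combination of $p_1,\dots,p_M$ with
coefficients $0,\pm1$. Hence $\ell_\alpha$ vanishes on $\ker\ell$ only if
$\ell_\alpha=\pm\ell$. We can therefore choose $\eta\in\ker\ell$ such that
$\ell_\alpha(\eta)\ne0$ whenever $\ell_\alpha\ne\pm\ell$.

Replace $p$ by $p+t\eta$ in \eqref{allp}. The terms with
$\ell_\alpha\ne\pm\ell$ vanish for large $t$ because $Z$ is bounded. The other
terms are entire in $t$, so their sum vanishes for all $t$. They all have
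$\pi(j)=s$, since in case~I $p_{\pi(j)}$ is the only variable absent from
$\ell_\alpha$, and in case~II $\pi(j)=0$. At $t=0$ we get
\begin{equation}
h_+(p)\,\gamma(x-\ell(p),p_s)+h_-(p)\,\gamma(x+\ell(p),p_s)=0,
\label{two}
\end{equation}
where $h_\pm$ is the sum of the $h_\alpha$ with $\alpha\in J$ and
$\ell_\alpha=\pm\ell$. By Step~3, $h_+$ is nonzero on a dense set.

Now let $w\in Z$. The map $\ell$ is onto $E$ and does not involve $p_s$. Hence
there is a $p$ with $x-\ell(p)=w$ and $\gamma(w,p_s)\ne0$. There are points
$p'$ arbitrarily close to $p$ at which the first term of \eqref{two} is
nonzero. At these points the second term is nonzero as well, so
$x+\ell(p')\in Z$. In the limit, $2x-w\in\bar Z$. This establishes
\eqref{claim}. Theorem~1 is proved.

\medskip

The second alternative of Theorem~1 occurs for every nontrivial observable
after an arbitrarily short time. Let $e_0$ be the unit vector of the time axis.

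\medskip

{\bf Corollary.} {\it Let $A$ be a smooth local Hermitian operator that is not
a scalar, and let $\deg P\ge2$. There is a $\tau>0$ such that, for each $t$
with $0<|t|<\tau$,
$$
[P_\star(A)(te_0+u),\,P_\star(A)(0)]\ne0
$$
for all $u\in E$ with at most one exception. In particular, $P_\star(A)$ is
not localized in any bounded region.}

\medskip

{\it Proof.} Let $H$ be the Hamiltonian. The derivative of
$\langle\Omega,[A(te_0),A]\Omega\rangle$ at $t=0$ is
$-2i\langle A\Omega,HA\Omega\rangle$. If it were zero, $A\Omega$ would be
translation invariant by the spectral condition, and hence proportional to
$\Omega$. Then $A$ would be a scalar because $\Omega$ is separating. Thus
$[A(te_0),A]\ne0$ for small $t\ne0$, and Theorem~1 applies.

\medskip

{\large Remark 1.} The exceptional zero in Theorem~1 can occur. Suppose that
$[A_0(te_0),A_0]\ne0$, and put $A=B=A_0+A_0(te_0+w)$ with a large $w\in E$.
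Then $[A(w),B]=[A_0(w),A_0(te_0+w)]\ne0$, whereas $T(0)=0$ for $P=Q$.

\medskip

{\large Remark 2.} If $\dim E\le d-2$, as is the case for $d=4$, then $T(x)$
commutes with the algebra of a ball placed far away in a spatial direction
orthogonal to $E$. The vacuum is cyclic for that algebra. Hence $T(x)\ne0$
implies that $\langle\Omega,T(x)\Phi\rangle\ne0$ for some $\Phi$.

\section{\large The rate of decrease}

We now show that $e^{-\varepsilon t}$ cannot be replaced in Theorem~1 by
$e^{-\varepsilon t^\beta}$ with any $\beta<1$. Consider the condition
\begin{equation}
\|\partial^\kappa A(x)\|\le c^{|\kappa|+1}(\kappa!)^{1/\beta}
\quad\text{for all multi-indices }\kappa.
\label{gevrey}
\end{equation}
It is satisfied by every local operator averaged with a compactly supported
function of Gevrey order $1/\beta$. For $0<\beta<1$, such functions exist
with arbitrarily small support.

\medskip

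{\bf Theorem 2.} {\it Let $0<\beta<1$ and let the local operators $A$ and $B$
satisfy \eqref{gevrey}. Then there are positive constants $c_1,c_2$ such that}
$$
\|T(x)\|\le c_1\exp\bigl(-c_2\dist(x,\bar\oV)^\beta\bigr),\qquad x\in\oR^d.
$$

{\it Proof.} It is enough to consider monomials. In \eqref{osc}, take $\chi$
to be the convolution of the indicator function of a lattice cell with a
compactly supported function of Gevrey order $1/\beta$ and integral $1$. This
gives an expansion $A^{\star n}(0)=\sum_\lambda A_\lambda$, where $A_\lambda$
is localized in the ball of radius $|\lambda|+R$ about the origin, with $R$
independent of $\lambda$. By the Leibniz rule, the amplitude
$\chi(u)e^{iq(u)}\prod_rA(\lambda_r+u_r)$ obeys bounds of the form
\eqref{gevrey} uniformly in $\lambda$. Integrating by parts $K$ times gives,
for $\lambda\ne0$,
$$
\|A_\lambda\|\le\inf_Kc_3^{K+1}(K!)^{1/\beta}|\lambda|^{-K}
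\le c_4e^{-2c_2|\lambda|^\beta}.
$$
The same holds for $B^{\star n'}(0)=\sum_{\lambda'}B_{\lambda'}$. By locality,
$[A_\lambda(x),B_{\lambda'}]=0$ unless
$|\lambda|+|\lambda'|+2R\ge\dist(x,\bar\oV)$. For the remaining pairs,
$|\lambda|^\beta+|\lambda'|^\beta\ge\dist(x,\bar\oV)^\beta-(2R)^\beta$. Half
of the exponent in the bound for $\|A_\lambda\|\,\|B_{\lambda'}\|$ gives the
required decrease, and the other half makes the double sum converge.
Theorem~2 is proved.

\medskip

There is no conflict between \eqref{noexp} and the Gaussian estimate
of~\cite{S08}. That estimate concerns individual matrix elements and analytic
test functions, whereas \eqref{noexp} concerns the operator norm and strictly
localized factors.

\section{\large Pointlike fields and arbitrary noncommutativity}

We now drop the restriction on $E$. Let $\phi$ be a free neutral scalar field
of mass $m>0$ on $\oR^d$, $d\ge2$. Let $\Sigma_m$ be the upper mass shell and
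let $[\phi(x),\phi(y)]=i\Delta(x-y)$. We denote by $\mD$ the space of
finite-particle vectors lying in the domain of every power of the Hamiltonian.

The field ${:}\phi^{\star n}{:}$ is obtained by inserting the factor
$e^{-i\sigma_n(k)}$ into the plane wave expansion of the Wick power
${:}\phi^n{:}$. After smearing with a Schwartz function, its kernels are
bounded by $c_K(1+\mathcal E)^{-K}(1+\mathcal E')^K$ for every $K$, where
$\mathcal E$ and $\mathcal E'$ are the total energies created and annihilated.
As for ordinary Wick powers, it follows that ${:}\phi^{\star n}{:}$ is an
operator-valued tempered distribution leaving $\mD$ invariant, and that the
momentum integrals in Wick's theorem converge absolutely. We write
$\phi_P={:}P_\star(\phi){:}$.

\medskip

{\bf Theorem 3.} {\it Let $\theta\ne0$ be any real antisymmetric matrix, and
let $P,Q$ have degrees $n,n'\ge1$ with $n+n'\ge3$. For every nonzero
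$\Psi\in\mD$, the support of the vector-valued distribution
\begin{equation}
[\phi_P(x),\phi_Q(y)]\,\Psi
\label{free}
\end{equation}
is $\{(x,y)\colon x-y\in\bar\oV+E\}$ if $E$ is spacelike, and it is the whole
of $\oR^{2d}$ otherwise.}

\medskip

{\it Proof.} First let $E$ be spacelike, and let $x_c$ denote the component of
$x$ in $E^\perp$. Then $\bar\oV+E=\{\xi\colon\xi_c^2\ge0\}$. Take test
functions that factorize with respect to $E^\perp\oplus E$ and whose factors
on $E^\perp$ have spacelike separated supports. By Wick's theorem, a matrix
element of the commutator is a sum of terms with at least one contraction. In
each term, fix the uncontracted momenta and the $E$-components $k_s^E$ of the
contracted ones. The Moyal phases are then constant. Up to plane waves, the
remaining integration yields the distribution
$$
\prod_sw_s(x_c-y_c)-\prod_sw_s(y_c-x_c),
$$
where $w_s$ is the two-point function of a free field on $E^\perp$ with
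squared mass $m^2+|k_s^E|^2$. This distribution vanishes for $(x_c-y_c)^2<0$.
Hence \eqref{free} vanishes for $x-y\notin\bar\oV+E$.

Now let $\theta$ be arbitrary, and suppose that \eqref{free} vanishes on a
product $O_1\times O_2$ of open balls. We must show that $E$ is spacelike and
that the ball $O=O_1-O_2$ does not meet $\bar\oV+E$.

Let $f,g$ be test functions supported in $O_1,O_2$. The operator
$[\phi_P(f),\phi_Q(g)]$ is a sum of normal ordered terms containing at most
$N=n+n'-2$ creation and annihilation operators. The part that raises the
particle number by $N$ consists of creation operators only and comes from
single contractions between the leading powers. Let $F$ be its symmetric
kernel, which is continuous on $\Sigma_m^N$ by dominated convergence. If
$\Psi_r$ is the highest nonzero component of $\Psi$, then the symmetrization
of $F\otimes\Psi_r$ vanishes. Thus
$$
\langle F,h^{\otimes N}\rangle\,\langle\Psi_r,h^{\otimes r}\rangle=0
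$$
for all one-particle vectors $h$. Both factors are polynomials in $h$ and the
second is nonzero. Hence $F=0$.

We evaluate $F$ at $N$ equal momenta $p\in\Sigma_m$. Suppose that the $i$th
field at $x$ is contracted with the $j$th field at $y$, the contraction
carrying the wave $e^{-ik\cdot(x-y)}$. Since $p\cdot\Theta p=0$, the Moyal
phase is $e^{-il_{ij}k\cdot\Theta p}$, where
$$
l_{ij}=(2i-n-1)-(2j-n'-1).
$$
As in the quadratic case~\cite{G,S08}, such a phase displaces the argument of
$\Delta$. All terms share the factor $e^{i(n-1)p\cdot x+i(n'-1)p\cdot y}$.
Because $f$ and $g$ are arbitrary, we obtain
\begin{equation}
\sum_{i=1}^n\sum_{j=1}^{n'}\Delta(\xi+l_{ij}\Theta p)=0
\qquad\text{for }\xi\in O,\ p\in\Sigma_m.
\label{shifts}
\end{equation}

The numbers $l_{ij}$ include $\pm N$, and the singular support of $\Delta$ is
the surface $\xi^2=0$. The vector $v=\Theta p$ is orthogonal to $p$, so it is
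zero or spacelike. If $v\ne0$ and $l\ne l'$, the cones $(\xi+lv)^2=0$ and
$(\xi+l'v)^2=0$ intersect inside the hyperplane $2\xi\cdot v+(l+l')v^2=0$,
which contains neither vertex. Their intersection is therefore nowhere dense
in each of them, and the singularities in \eqref{shifts} cannot cancel. If
$v=0$, all terms are equal. In either case,
$$
(\xi\pm N\Theta p)^2\ne0\qquad\text{on the connected set }O\times\Sigma_m.
$$

Suppose that this expression is positive for one choice of sign. Then
$\xi\pm N\Theta\Sigma_m$ lies in one of the two convex components of the open
light cone. The convex hull of $\Sigma_m$ contains $\lambda p$ for all
$\lambda\ge1$. Letting $\lambda\to\infty$, we get $(\Theta p)^2\ge0$. Hence
$\Theta p=0$ for all $p\in\Sigma_m$, contrary to $\theta\ne0$. Thus the
expression is negative for both signs, that is,
\begin{equation}
2N|\xi\cdot\Theta p|<-\xi^2-N^2(\Theta p)^2
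\qquad\text{for }\xi\in O,\ p\in\Sigma_m.
\label{ineq}
\end{equation}

The map $\Theta$ generates Lorentz transformations. The curve
$p(t)=e^{t\Theta}p$ therefore stays in $\Sigma_m$, and its velocity
$\dot p(t)=\Theta p(t)$ has constant square. Since $O$ contains a basis,
\eqref{ineq} implies that $\dot p(t)$ is bounded on $\oR$. A bounded solution
of a linear system with constant coefficients is a finite trigonometric sum,
and so
$$
p(t)=at+b+\sum_{\nu\ne0}c_\nu e^{i\nu t}.
$$
The curve remains in the forward cone as $t\to\pm\infty$, which forces $a=0$.
The time average $b$ lies in the closed convex hull of $\Sigma_m$ and is thus
timelike. Averaging the equation $\dot p=\Theta p$ gives $\Theta b=0$. Hence
$E\subset b^\perp$, and $E$ is spacelike.

Finally, the orthogonal projection of $\Sigma_m$ on a spacelike $E$ is all of
$E$, so $\Theta\Sigma_m=E$. Inequality \eqref{ineq} now says that
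$(\xi+v)^2<0$ for all $\xi\in O$ and $v\in E$. Thus $O$ does not meet
$\bar\oV+E$. Theorem~3 is proved.

\medskip

{\large Remark 3.} A single matrix element already has this support. Take
$\Psi=\Omega$ and the countably many products $O_1\times O_2$ of rational
balls that meet the support. For each of them, the proof supplies a nonzero
kernel $F$. By Baire's theorem, a generic Schwartz wave function $h$ satisfies
$\langle h^{\otimes N},F\rangle\ne0$ for all these kernels. For $d=4$ and
$P(t)=Q(t)=t^2$, complex conjugation gives Theorem~1 of~\cite{S08}, with one
two-particle state serving for all points.

\section{\large Concluding remarks}

The violation of microcausality found in~\cite{G,S08} is not a peculiarity of
the free field or of its square. For space-space noncommutativity, any failure
of two smooth local observables to commute is spread by the star product over
an entire noncommutative plane. No local interaction and no choice of the
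lower coefficients of the polynomials can prevent this, or make the effect
exponentially small in norm. For the free field, Theorem~3 shows in addition
that an open region of commutativity exists precisely when $\theta^{0\nu}=0$
in some frame and at least one spatial direction is commutative. In
particular, lightlike noncommutativity leaves none.

As in~\cite{S08}, the star products considered here are formed from the
operators of an underlying local theory. Our results make no assertion about
the Heisenberg fields of a model whose interaction itself contains star
products. Theorem~1 also uses the boundedness of the observables, through the
product states, and the spacelike character of $E$, through the compactness of
supports. We have not proved its analogue for pointlike interacting fields, or
for interacting theories with noncommutative time.

\section*{\large Appendix}

In the first lemma we use the notation of Sec.~3. For
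$\sigma=\sigma_n\oplus\sigma_{n'}$, we have
$(Sk)_r=\Theta\sum_s\sgn(s-r)k_s$, where $s$ runs through the block,
$\{1,\dots,n\}$ or $\{n+1,\dots,n+n'\}$, that contains $r$.

\medskip

{\bf Lemma 2.} {\it Let $n,n'\ge1$, $n+n'\ge3$ and $e\in E$. There exist
$i\le n<j$ and $k\in E^{n+n'}$ with $k_i+k_j=0$ such that the components of
$y=Sk+\iota e$ satisfy $y_i=y_j$ and have no other coincidences.}

\medskip

{\it Proof.} First let $e=0$. By symmetry we may then assume that $n\ge n'$.
Any sequence $(\kappa_0,\dots,\kappa_n)$ in $E$ with $\kappa_n=-\kappa_0$
defines momenta of the first block by $\Theta k_r=\kappa_{r-1}-\kappa_r$, and
summation gives $(Sk)_r=\kappa_{r-1}+\kappa_r$. The second block is described
in the same way. The conditions $k_i+k_j=0$ and $y_i=y_j$ hold if the
corresponding pairs of neighbors in the two sequences are reverses of each
other. Take $j=n+1$ and the following sequences:
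$$
\begin{array}{llll}
n'\ge2: & i=1, & (a,b,\kappa_2,\dots,\kappa_{n-1},-a), &
(b,a,\kappa'_2,\dots,\kappa'_{n'-1},-b);\\[1mm]
n'=1,\ n\ge3: & i=2, & (a,b,-b,\kappa_3,\dots,\kappa_{n-1},-a), & (-b,b);\\[1mm]
n'=1,\ n=2: & i=2, & (a,a,-a), & (-a,a).
\end{array}
$$
In each row, the sums of neighbors are different linear functions of the free
vectors, apart from the required equality $y_i=y_j$. A generic choice of these
vectors gives a solution $k^{(0)}$.

For arbitrary $e$, the condition $y_i=y_j$ reads
$\Theta\sum_{r\ne i,j}\epsilon_rk_r=-e$. It has a solution $k^{(1)}$ with
$k^{(1)}_i=k^{(1)}_j=0$, because $n+n'\ge3$. Then $k=k^{(1)}+\lambda k^{(0)}$
has all the required properties for large $\lambda$. Lemma~2 is proved.

\medskip

{\bf Lemma 3.} {\it If a finite sum of chirps is $O(e^{-\varepsilon t})$ as
$t\to+\infty$ for some $\varepsilon>0$, then it is identically zero.}

\medskip

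{\it Proof.} Write the sum as $F(t)=\sum_be^{ibt^2}f_b(t)$ with distinct $b$.
Since we may multiply $F$ by any $e^{-ibt^2}$, it suffices to show that
$f_0=0$. The function $F$ is bounded, so $|F(t)|\le ce^{-\varepsilon t}$ on the
whole line. An estimate of the same form holds for $F*\psi$, where
$\psi(t)=e^{-t^2}$. Gaussian integration gives
$$
\Bigl|\int\psi(t-s)\,e^{ibs^2+i\nu s}ds\Bigr|
=\frac{\sqrt\pi}{(1+b^2)^{1/4}}\exp\Bigl(-\frac{(2bt+\nu)^2}{4(1+b^2)}\Bigr).
$$
The frequencies $\nu$ contained in $f_b$ are bounded, so the terms of $F*\psi$
with $b\ne0$ have Gaussian decrease. Therefore
$(f_0*\psi)(t)=O(e^{-\varepsilon t})$ as $t\to+\infty$.

We have $(f_0*\psi)(t)=\int e^{i\nu t}d\mu(\nu)$ with $\mu$ of compact
support. For $\Im\lambda<0$,
$$
i\int_0^\infty e^{-i\lambda t}(f_0*\psi)(t)\,dt=\int\frac{d\mu(\nu)}{\lambda-\nu}.
$$
The left-hand side is analytic for $\Im\lambda<\varepsilon$. The right-hand
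side is analytic outside $\supp\mu$ and tends to zero at infinity. The
intersection of these domains is connected, so the two sides define an entire
function, which is zero by Liouville's theorem. Hence all moments of $\mu$
vanish and $\mu=0$. The Fourier transform of $\psi$ has no zeros, and so
$f_0=0$. Lemma~3 is proved.

\end{document}
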